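# One Lyapunov function for the exponential persistence of an SIR epidemic on a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montagnon proved that a major outbreak of the stochastic SIR epidemic on a graph, with births, deaths and migration, has exponentially large duration and total size. His theorem assumes that the limiting differential equation has a globally stable endemic equilibrium, and its proof uses large deviation theory. We give a short proof based on one drift computation and Dynkin's formula. The proof does not need the stability assumption.

## 1. The theorem

There are $n$ nodes. Node $j$ holds $S_j$ susceptible, $I_j$ infective and $R_j$ removed individuals, and $X=S+I+R$. For a scaling parameter $N$ and fixed nonnegative rate constants, the transitions at node $j$ are as follows:

- a susceptible is added at rate $NB_j+b_jX_j$;
- each individual dies at rate $d_j$ and moves to node $k\ne j$ at rate $\theta_{jk}$;
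- a susceptible becomes infective at total rate $\beta_jI_jS_j/X_j$ (zero if $X_j=0$);
- each infective recovers, and so becomes removed, at rate $\gamma_j$.

Let $Q$ be the matrix with off-diagonal entries $\theta_{jk}$ and zero row sums, and put $A=Q^{\mathsf T}+\operatorname{diag}(b-d)$. As in [M], we assume that $Q$ is irreducible and that all eigenvalues of $A$ have negative real part. We also assume $B\ne0$, as is implicit in [M, Theorem 2]. The equilibrium population density
$$z=-A^{-1}B=\int_0^\infty e^{tA}B\,dt$$
then has positive coordinates. The process starts with $X(0)=\lfloor Nz\rfloor$, $R(0)=0$ and a fixed $I(0)\neq0$. Let $\tau^N$ be the first time at which $I=0$, and let $Z^N$ be the total number of infections. We write $I^N$ for $I$ when needed, and $|i|=\sum_j i_j$.

Let $I'$ be the branching process started from $I(0)$ in which an individual at node $j$ gives birth at rate $\beta_j$, moves to $k$ at rate $\theta_{jk}$, and disappears by death or recovery at rate $d_j+\gamma_j$. Let $Z'$ be its total number of births. A *major outbreak* is the event $\{Z'=\infty\}$.

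The two processes are coupled in the standard way [BD, M]. The births of $I'$ carry independent uniform marks $U_1,U_2,\dots\in(0,1)$. The infectives copy the individuals of $I'$. The $k$-th birth, if it occurs at node $j$, is a contact, and it causes an infection if $U_k\le S_j/X_j$. The remaining transitions use independent clocks. After the first failed contact, the epidemic continues according to its own rates.

**Theorem.** *There is $a>0$, depending only on the rate constants, such that*
$$\lim_{N\to\infty}\mathbb P\big(\tau^N\le e^{aN},\ Z'=\infty\big)=0
\qquad\text{and}\qquad
\lim_{N\to\infty}\mathbb P\big(Z^N\le e^{aN},\ Z'=\infty\big)=0 .$$

## 2. Previous work and what is new

The main result of Montagnon [M, Theorem 2] states that, for some $a_1>0$, these limits hold with $a=a_1-\alpha$ for every $\alpha>0$. It has the additional hypothesis that the limiting differential equation has a globally asymptotically stable endemic equilibrium. In [M] this hypothesis is verified for a supercritical epidemic on one node, and a restrictive sufficient condition is given for several nodes. Our theorem implies his, with $a_1=a$, and **removes this hypothesis**.

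The proof in [M] is the only one I know for this model. It has four main parts:

1. A Freidlin–Wentzell exit theorem, with a positivity estimate for the quasipotential, controls the population.
2. A branching comparison and a Kesten–Stigum theorem for decomposable processes bring the number of infectives to order $N$.
3. The fluid limit and global stability bring the process near the endemic equilibrium.
4. A second use of the exit theorem keeps it there.

Two other methods are known for related models. Schreiber, Huang, Jiang and Wang [SHJW] treat a discrete-time SIR model in one population. They obtain an exponential mean extinction time from quasi-stationarity without assuming global stability, using deterministic persistence and the large deviation results of [FS]. Friedrich, Göbel, Klodt, Krejca and Pappik [FGKKP] obtain an exponential mean survival time for SIRS on expanders. They use the potential $I-\varepsilon R$ for the initial growth, and then a second potential, adapted from a global stability proof, together with a negative drift theorem.

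**What is new** is a single explicit function $W$ whose drift does the work of all four parts above. The idea is visible in the deterministic model with one node of constant size 1. With $u=i+r$ and $\lambda=\beta-d-\gamma$, we have $(\log i)'=\lambda-\beta u$ and $u'=\beta si-d\,u$. Hence
$$\big(\log (i\,e^{-\beta u/d})\big)'=\lambda-\beta^2si/d .$$
If $\lambda>0$, then $ie^{-\beta u/d}$ grows whenever $i$ is small, however many individuals are immune.

Functions that vanish on the extinction set and grow near it are familiar from permanence theory [Ho]. Weighting infectives by a Perron vector is standard [SvdD], as is exponentiating a function with drift [Ha].

A remark after the theorem in [M] describes the exponent produced by that proof as an exit cost. Our theorem, like the statement of his, asserts the existence of a positive exponent. We do not claim that the two proofs give the same value.

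## 3. Proof

No result of [M] is used. Besides elementary Markov chain theory, we need three textbook facts.

- **Perron–Frobenius.** An irreducible matrix $M$ with nonnegative off-diagonal entries has a positive eigenvector with a real eigenvalue, and $e^{tM}$ has positive entries for $t>0$.
- **Dynkin's formula.** Write the generator as $\mathcal Lf=\sum\text{rate}\cdot\Delta f$, where the sum is over the possible jumps and $\Delta f$ is the change in $f$. If $\sigma$ is the exit time of the chain $\xi_t=(S,I,R)(t)$ from a finite set, then
$$\mathbb Ef(\xi_{t\wedge\sigma})=f(\xi_0)+\mathbb E\int_0^{t\wedge\sigma}\mathcal Lf(\xi_s)\,ds .$$
- A nonnegative supermartingale has almost surely bounded paths.

Constants $c,C>0$, and those in $O(\cdot)$, depend only on the rate constants and may change from line to line.

### Step 1. Three drifts

Summing the coordinates of $Az+B=0$ gives $\sum_j d_jz_j=\sum_j(b_jz_j+B_j)>0$, so some $d_j$ is positive. Since $Q$ is irreducible, $I'$ can reach the absorbing state $0$ from any state. Thus **every nonzero state of $I'$ is transient**.

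Choose positive vectors $v,w$ such that
$$\big(Q+\operatorname{diag}(\beta-d-\gamma)\big)v=\lambda v,\qquad \big(Q+\operatorname{diag}(b-d)\big)w=-\mu w .$$
The second matrix is $A^{\mathsf T}$, so $\mu>0$. Scale the vectors so that $v_j\ge1$ and $\mu w_j\ge2\beta_j/z_j$ for all $j$.

The drift of $v\cdot I'$ is $\lambda\,v\cdot I'$. If $\lambda\le0$, then $v\cdot I'$ is a nonnegative supermartingale and so has bounded paths. By transience $I'$ dies out, so $Z'<\infty$ almost surely and the theorem is trivial. **From now on, assume $\lambda>0$.**

Define the positive definite quadratic form $p(y)=K\int_0^\infty\|e^{tA}y\|_2^2\,dt$. Take $K$ so large that $p(y)<1$ implies $|y_j|\le z_j/2$ for all $j$. Differentiating $p(e^{sA}y)$ at $s=0$ gives
$$\nabla p(y)\cdot Ay=-K\|y\|_2^2\le-\nu p(y)$$
for some $\nu>0$. Set
$$Y=v\cdot I,\qquad H=\frac{w\cdot(I+R)}N,\qquad V=p\Big(\frac XN-z\Big).$$

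On the finite set $\{V<1\}$ we have $Nz_j/2\le X_j\le 3Nz_j/2$. The following bounds therefore hold on this set:

- **(a)** $Y=O(N)$ and $0\le H\le C$.
- **(b)** Each jump has $\Delta Y=O(1)$ and $\Delta H,\Delta V=O(1/N)$.
- **(c)** The total jump rate is $O(N)$, and the jumps that change $Y$ have total rate $O(Y)$.

On the same set, writing $y=X/N-z$, we have
$$\mathcal LY=\lambda Y-\sum_jv_jI_j\,\frac{\beta_j(I_j+R_j)}{X_j}\ \ge\ (\lambda-\mu H)Y,\tag{1}$$
$$\mathcal LH=\frac{I+R}N\cdot(Q-\operatorname{diag}d)w+\frac1N\sum_jw_j\beta_jI_j\frac{S_j}{X_j}\ \le\ -\mu H+\frac{CY}N,\tag{2}$$
$$\mathcal LV=\nabla p(y)\cdot Ay+O(1/N)\ \le\ -\nu V+\frac CN.\tag{3}$$
In (1) we used $\beta_j/X_j\le\mu w_j/N$. In (2) we used $(Q-\operatorname{diag}d)w\le-\mu w$, which holds because $b\ge 0$. In (3) we used $\mathcal Ly=Ay$; the second-order term is $O(N^{-2})$ per jump, at total rate $O(N)$.

### Step 2. The Lyapunov function

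Define
$$\boxed{\,W=Y\,e^{-H}\,(1-V).\,}$$
Thus $W>0$ exactly when $I\ne0$ and $V<1$.

**Lemma.** *There are $\eta,a>0$ such that, for all large $N$ and every initial state $\xi$,*
$$\mathbb P_\xi\big(\tau^N\le e^{2aN}\big)\le e^{-\eta W(\xi)}+e^{-aN}.$$

*Proof.* The claim is trivial if $W(\xi)\le0$, so we work on the finite set $D=\{W>0\}$. Put $\psi=e^{-H}(1-V)\in(0,1]$, so that $W=Y\psi$. By (b) and Taylor's formula,
$$\Delta\psi=-\psi\,\Delta H-e^{-H}\Delta V+O(N^{-2})=O(1/N).$$
Also,
$$\Delta W=\psi\,\Delta Y+Y\Delta\psi+\Delta Y\Delta\psi .\tag{4}$$
Multiply (4) by the rates and sum over the jumps. By (c), the Taylor remainder and the cross term $\Delta Y\Delta\psi$ each contribute $O(Y/N)$. Using (1)–(3), we obtain
$$\begin{aligned}
\mathcal LW&=\psi\,\mathcal LY-W\mathcal LH-Ye^{-H}\mathcal LV+O(Y/N)\\
&\ge(\lambda-\mu H)W+\mu HW+\nu VYe^{-H}-CY\,\frac{W+1}N\\
&=Y\Big(e^{-H}\big[\lambda(1-V)+\nu V\big]-C\,\frac{W+1}N\Big).
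\end{aligned}$$
The two terms $\mu HW$ have cancelled. The square bracket is at least $\min(\lambda,\nu)$, and $H$ is bounded, so
$$\mathcal LW\ge Y\Big(c-C\,\frac{W+1}N\Big).\tag{5}$$

Equation (4) also gives $|\Delta W|\le C(|\Delta Y|+Y/N)$. By (a)–(c),
$$|\Delta W|\le C,\qquad \sum\text{rate}\cdot(\Delta W)^2=O\big(Y+N(Y/N)^2\big)=O(Y).\tag{6}$$
Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, estimates (5) and (6) give, for all sufficiently small $\eta>0$,
$$\mathcal Le^{-\eta W}\le\eta\,Ye^{-\eta W}\Big(-c+C\eta+\frac CN+\frac{CW}N\Big).$$

Fix the constants $c,C$ in this inequality and put $\varepsilon=c/(3C)$. Fix a sufficiently small $\eta\le\varepsilon$, and let $N\ge1/\varepsilon$. If $W\le\varepsilon N$, the right side is nonpositive. If $W>\varepsilon N$, it is $O(Ne^{-\eta\varepsilon N})$, because $W\le Y=O(N)$. So, with $a=\eta\varepsilon/4$ and $N$ large,
$$\mathcal Le^{-\eta W}\le e^{-3aN}\quad\text{on all of }D .$$

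Let $\sigma$ be the exit time from $D$. Then $\sigma\le\tau^N$, and $e^{-\eta W}\ge1$ outside $D$. By Dynkin's formula,
$$\mathbb P_\xi(\tau^N\le t)\le\mathbb P_\xi(\sigma\le t)\le\mathbb E_\xi\, e^{-\eta W(\xi_{t\wedge\sigma})}\le e^{-\eta W(\xi)}+te^{-3aN}.$$
Take $t=e^{2aN}$. ∎

### Step 3. The extinction time

Return to the initial state of the theorem, for which $V(0)=O(N^{-2})$, and fix $T>0$. Apply Dynkin's formula to $V$, stopped when $V\ge1/2$. By (3),
$$\mathbb P\Big(\sup_{t\le T}V(t)\ge\tfrac12\Big)\le2\Big(V(0)+\frac{CT}N\Big)\longrightarrow0 .\tag{7}$$

Let $m$ be the number of births of $I'$ up to time $T$. It is almost surely finite and does not depend on $N$. On $[0,T]$, until the first failed contact, at most $|I(0)|+m$ individuals are not susceptible. Outside the event in (7), during this period we therefore have
$$\frac{S_j}{X_j}\ge1-\frac{C(|I(0)|+m)}N .$$
Almost surely, the right side exceeds all of $U_1,\dots,U_m$ when $N$ is large. Hence
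$$\mathbb P\big(I^N(T)=I'(T)\big)\longrightarrow1.\tag{8}$$
This is the only property of the coupling that we use.

By (a), there is $\kappa>0$ such that $\eta W\ge\kappa|I|$ whenever $V<1/2$. Put $f(i)=e^{-\kappa|i|}\mathbf 1_{\{i\ne0\}}$. The Markov property of the epidemic at time $T$, the Lemma and (7) give
$$\mathbb P\big(\tau^N\le e^{2aN},\ I^N(T)\ne0\big)\le\mathbb Ef(I^N(T))+o(1).$$
On $\{Z'=\infty\}$ we have $I'(T)\ne0$. So (8) yields
$$\limsup_{N\to\infty}\mathbb P\big(\tau^N\le e^{2aN},\ Z'=\infty\big)\le\mathbb Ef(I'(T))=\sum_{i\in\mathbb Z_+^n\setminus\{0\}}e^{-\kappa|i|}\,\mathbb P(I'(T)=i).$$
Now let $T\to\infty$. Each term tends to $0$ by transience, and $\sum_ie^{-\kappa|i|}<\infty$. By dominated convergence,
$$\mathbb P\big(\tau^N\le e^{2aN},\ Z'=\infty\big)\longrightarrow0 .\tag{9}$$
This proves the first assertion.

### Step 4. The total size

Number the infectives in order of appearance, starting with the initial ones. Let $L_k$ be the infectious period of the $k$-th infective, with $L_k=0$ if there is none. Each infective follows the finite irreducible chain $Q$, killed at the rates $d_j+\gamma_j$, which are not all zero. Hence $\mathbb EL_k\le C$.

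At every time before $\tau^N$ someone is infective, so $\tau^N\le\sum_{k\le|I(0)|+Z^N}L_k$. By Markov's inequality,
$$\mathbb P\big(Z^N\le e^{aN},\ \tau^N>e^{2aN}\big)\le\mathbb P\Big(\sum_{k\le|I(0)|+e^{aN}}L_k>e^{2aN}\Big)\le\frac{C\,(|I(0)|+e^{aN})}{e^{2aN}}\longrightarrow0 .$$
Together with (9), this proves the second assertion. ∎

## References

[BD] F. Ball and P. Donnelly, *Strong approximations for epidemic models*, Stochastic Process. Appl. 55 (1995), 1–21.

[FS] M. Faure and S. J. Schreiber, *Quasi-stationary distributions for randomly perturbed dynamical systems*, Ann. Appl. Probab. 24 (2014), 553–598.

[FGKKP] T. Friedrich, A. Göbel, N. Klodt, M. S. Krejca and M. Pappik, *Analysis of the survival time of the SIRS process via expansion*, arXiv:2205.02653.

[Ha] B. Hajek, *Hitting-time and occupation-time bounds implied by drift analysis with applications*, Adv. Appl. Probab. 14 (1982), 502–525.

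[Ho] J. Hofbauer, *A general cooperation theorem for hypercycles*, Monatsh. Math. 91 (1981), 233–240.

[M] P. Montagnon, *A stochastic SIR model on a graph with epidemiological and population dynamics occurring over the same time scale*, J. Math. Biol. 79 (2019); arXiv:1805.05034.

[SHJW] S. J. Schreiber, S. Huang, J. Jiang and H. Wang, *Extinction and quasi-stationarity for discrete-time, endemic SIS and SIR models*, arXiv:2005.08312.

[SvdD] Z. Shuai and P. van den Driessche, *Global stability of infectious disease models using Lyapunov functions*, SIAM J. Appl. Math. 73 (2013), 1513–1532.
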